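\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[paper=a4paper, left=1.2in, right=1.2in, top=1.2in, bottom=1.5in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the moment comparison for Rademacher chaoses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Ivanisvili--Tkocz moment inequalities for Rademacher chaoses from the concavity of the hyperbolic tangent and the inequalities of H\"older and Minkowski. The proof is self-contained and includes the asymptotic sharpness.
\end{abstract}

\maketitle

{\footnotesize
\noindent {\em 2020 Mathematics Subject Classification.} Primary 60E15; Secondary 42C10.

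\noindent {\em Key words.} Rademacher chaos, moment comparison, two-point inequality, hypercontractivity
}

\section*{Introduction}

Let $x=(x_1,\ldots,x_n)$ be uniformly distributed on $\{-1,1\}^n$ and write $\|f\|_p=(\E|f(x)|^p)^{1/p}$. By a Rademacher chaos of degree $d\geq 1$ we mean a polynomial $h(x)=\sum_{|S|=d}a_S\prod_{j\in S}x_j$, where $S$ runs over the $d$-element subsets of $\{1,\ldots,n\}$ and $a_S\in\C$. As in Khinchin's inequality, which is the case $d=1$, any two moments of $h$ are comparable, with a constant that does not depend on $n$. Throughout, exponents are finite and $q'=q/(q-1)$.

The classical constant comes from Bonami's hypercontractive inequality \cite{Bon}. Ivanisvili and Tkocz \cite{IT} found better constants for $p<2$, among them $\|h\|_2\leq e^{d/2}\|h\|_1$ (see \cite{EI,IX} for later work on polynomials that are not homogeneous). Their proof quotes Bonami's theorem and the complex hypercontractivity of Beckner \cite{Bec} and Weissler \cite{Wei}, and then solves an optimisation problem over two planar regions, case by case. For sharpness they appeal to the central limit theorem and to Larsson-Cohn's asymptotics for the norms of Hermite polynomials \cite{LC}.

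The aim of this note is to give a short proof which quotes none of these results and involves no optimisation. We first prove two basic comparisons, which are the forms that the inequalities of Bonami and of Beckner take for chaoses.

\begin{theorem}\label{thm:base}
Every Rademacher chaos $h$ of degree $d$ satisfies
\begin{align}
\|h\|_q&\leq\Big(\frac{q-1}{p-1}\Big)^{d/2}\|h\|_p, && 1<p\leq q, \label{eq:real}\\
\|h\|_q&\leq (q-1)^{d/2}\|h\|_{q'}, && q\geq 2. \label{eq:dual}
\end{align}
\end{theorem}

One comparison of slopes and one example then give the main theorem of \cite{IT}.

\begin{theorem}[Ivanisvili--Tkocz]\label{thm:main}
For $1\leq p\leq q$, every Rademacher chaos $h$ of degree $d$ satisfies $\|h\|_q\leq C_{p,q,d}\|h\|_p$, where
\[
C_{p,q,d}=\begin{cases}
\exp\big\{\big(\frac1p-\frac1q\big)d\big\}, & \text{if } q\leq 2,\\[2pt]
(q-1)^{\frac{q-p}{p(q-2)}\frac d2}, & \text{if } p<q'<2,\\[2pt]
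(q-1)^{\frac d2}, & \text{if } q'\leq p\leq 2,\\[2pt]
\big(\frac{q-1}{p-1}\big)^{\frac d2}, & \text{if } p>2.
\end{cases}
\]
In the last two cases, no constant smaller than $e^{-1/2}d^{-1/4}C_{p,q,d}$ works for all $n$ and $h$. In particular, the base of the exponential is sharp as $d\to\infty$.
\end{theorem}

\begin{remark}
The condition $p<q'$ is the same as $\frac1p+\frac1q>1$. In \cite{IT} the second case includes $q=2$, where the formula has to be read as a limit and agrees with the first one. Theorem~1 of \cite{IT}, which gives the constant $\max\{q-1,\frac1{p-1}\}^{d/2}$ for $1<p\leq2\leq q$, follows from \eqref{eq:dual} with $\max\{q,p'\}$ in place of $q$.
\end{remark}

\begin{remark}
We keep the known outline: two-point inequalities, the induction on $n$ of \cite{Bon,Bec}, and the log-convexity of moments as used in \cite{IT}. The simplifications are in the following steps.
\begin{enumerate}
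\item Bonami's two-point inequality is obtained for all $1<p\leq q$ at once, from a single derivative. The textbook proof compares binomial series for $q\leq2$ and reaches the other exponents by duality and composition (see Chapters 9 and 10 of \cite{OD}).
\item The imaginary two-point inequality follows from the real one through the identity \eqref{eq:move}. This is a shortened form of Beckner's reduction \cite{Bec}, which uses the same two real inequalities together with Minkowski's inequality and its reverse.
\item The optimisation in \cite{IT}, with its auxiliary lemma, is replaced by the single line \eqref{eq:slope}.
\item Sharpness comes from the standard device of testing against a Riesz product, so Hermite polynomials are not needed.
\end{enumerate}
\end{remark}

\section*{Two-point inequalities and proof of Theorem \ref{thm:base}}

Let $\e$ be a uniform random sign.

\begin{lemma}[Bonami]\label{lm:real}
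Let $1<p\leq q$ and $\rho=\sqrt{\frac{p-1}{q-1}}$. Then $\|a+\rho b\e\|_q\leq\|a+b\e\|_p$ for all $a,b\in\C$.
\end{lemma}

\begin{proof}
Define real numbers $A,B$ by $A\pm B=|a\pm b|$. Then $|B|\leq A$, $|a+b\e|=A+B\e$ and
\[
|a+\rho b\e|\leq\tfrac{1+\rho}{2}|a+b\e|+\tfrac{1-\rho}{2}|a-b\e|=A+\rho B\e .
\]
By scaling, symmetry and continuity, we may therefore take $a=1$ and $b=y\in(0,1)$.

For $r>1$ put $L_r(y)=\log\|1+y\e\|_r$ and $\tau_r(y)=\tanh\big((r-1)\artanh y\big)$. Since $e^{2\artanh y}=\frac{1+y}{1-y}$, we have
\[
\frac{1}{L_r'(y)}=\frac{(1+y)^{r}+(1-y)^{r}}{(1+y)^{r-1}-(1-y)^{r-1}}=y+\frac{1}{\tau_r(y)},
\qquad\text{so}\qquad
\frac{1}{\rho L_q'(\rho y)}=y+\frac{1}{\rho\,\tau_q(\rho y)}.
\]
Concavity gives $\rho\tanh s\leq\tanh(\rho s)$ for $s\geq0$, or equivalently $\artanh(\rho y)\leq\rho\artanh y$. Using each form once, we get
\begin{equation}\label{eq:tanh}
\rho\,\tau_q(\rho y)\leq\tanh\big(\rho^2(q-1)\artanh y\big)=\tau_p(y).
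\end{equation}
Hence $\rho L_q'(\rho y)\leq L_p'(y)$, and integrating from $0$ yields $L_q(\rho y)\leq L_p(y)$.
\end{proof}

\begin{lemma}[Beckner]\label{lm:imag}
Let $q\geq2$ and $t=1/\sqrt{q-1}=\sqrt{q'-1}$. Then $\|a+itb\e\|_q\leq\|a+b\e\|_{q'}$ for all $a,b\in\C$.
\end{lemma}

\begin{proof}
By scaling and continuity, take $a=1$ and $b=u+iv$ with $u,v$ real. The imaginary part of a coefficient can be moved to the constant term:
\begin{equation}\label{eq:move}
|1+(u+iv)\e|=|(1+iv)+u\e|.
\end{equation}
Apply this to $itb=-tv+itu$ and to $b$, and use Lemma \ref{lm:real} for the pairs $(2,q)$ and $(q',2)$, both of which have $\rho=t$. This gives
\[
\|1+itb\e\|_q=\|(1+itu)-tv\e\|_q\leq\sqrt{1+t^2u^2+v^2}\leq\|(1+iv)+u\e\|_{q'}=\|1+b\e\|_{q'},
\]
because the square root equals both $\|(1+itu)-v\e\|_2$ and $\|(1+iv)+tu\e\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:base}]
Suppose that $1<p\leq q$ and that $z\in\C$ satisfies $\|a+zb\e\|_q\leq\|a+b\e\|_p$ for all $a,b\in\C$. We claim that $\|f(zx)\|_q\leq\|f(x)\|_p$ for every polynomial $f$ on $\C^n$ which is affine in each variable. This is trivial for $n=0$. For $n\geq1$, write $x=(w,\e)$ with $w\in\{-1,1\}^{n-1}$. The assumption on $z$, Minkowski's inequality and the inductive hypothesis give, in this order,
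\[
\|f(zx)\|_q\leq\Big\|\,\|f(zw,\e)\|_{L_p(\e)}\Big\|_{L_q(w)}\leq\Big\|\,\|f(zw,\e)\|_{L_q(w)}\Big\|_{L_p(\e)}\leq\|f(x)\|_p.
\]
Since $h(zx)=z^dh(x)$, it follows that $\|h\|_q\leq|z|^{-d}\|h\|_p$ when $z\neq0$. Lemma \ref{lm:real} allows $z=\rho$, which proves \eqref{eq:real}. Lemma \ref{lm:imag} allows $z=it$ with $p=q'$, which proves \eqref{eq:dual}.
\end{proof}

\begin{remark}
The bound $\artanh(\rho y)\leq\rho\artanh y$ behind \eqref{eq:tanh} is a two-point instance of Birkhoff's contraction theorem for positive matrices \cite{Bir}. Gautier, Hein and Tudisco \cite{GHT} applied that theorem to $\ell_p\to\ell_q$ norms and to log-Sobolev constants. The substitution $y=\tanh s$ and a complex version of the formula for $L_r'$ appear in the recent work of Huang and Ivanisvili \cite{HI} on the remaining cases of Weissler's conjecture.
\end{remark}

\section*{A comparison of slopes and proof of Theorem \ref{thm:main}}

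The fourth case is \eqref{eq:real}. The third follows from \eqref{eq:dual}, since $\|h\|_{q'}\leq\|h\|_p$ there.

\medskip
\noindent\emph{The first two cases.}
We may assume that $h\neq0$ and $p<q$. By H\"older's inequality, $\psi(s)=\log\|h\|_{1/s}$ is convex on $(0,\infty)$, so the slope of a chord does not decrease when its endpoints move to the right. Let $r>2$ satisfy $q\leq r$ and $p\leq r'$. Comparing the chords over $[\frac1q,\frac1p]$ and $[\frac1r,\frac1{r'}]$, and then using \eqref{eq:dual}, we obtain
\begin{equation}\label{eq:slope}
\frac{\log(\|h\|_q/\|h\|_p)}{1/p-1/q}\leq\frac{\log(\|h\|_r/\|h\|_{r'})}{1/r'-1/r}\leq\frac d2\cdot\frac{r\log(r-1)}{r-2}.
\end{equation}
In the second case, $r=q$ gives the stated constant. In the first case $p<2$, so we may let $r\downarrow2$, and the right-hand side tends to $d$.

\medskip
\noindent\emph{Sharpness.}
Fix $q\geq2$ and $d$. For large $n$ put $y=\sqrt{d(q-1)/n}$ and
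\[
h(x)=\sum_{|S|=d}\prod_{j\in S}x_j,\qquad g(x)=\prod_{j=1}^n(1+yx_j).
\]
Then $\|h\|_2^2=\binom nd$ and $\E hg=\binom nd y^d$. By Taylor's formula,
\[
\|g\|_{q'}=\|1+y\e\|_{q'}^n=\Big(1+\frac{y^2}{2(q-1)}+O(y^4)\Big)^n\xrightarrow[n\to\infty]{}e^{d/2}.
\]
H\"older's inequality and Stirling's bound $d!\leq e\sqrt d\,(d/e)^d$ now give
\[
\frac{\|h\|_q}{\|h\|_2}\geq\frac{\binom nd^{1/2}y^d}{\|g\|_{q'}}\xrightarrow[n\to\infty]{}(q-1)^{d/2}\Big(\frac{d^d}{e^d\,d!}\Big)^{1/2}\geq e^{-1/2}d^{-1/4}(q-1)^{d/2}.
\]
Finally, $\|h\|_p\leq\|h\|_2$ in the third case, and $\|h\|_p\leq(p-1)^{d/2}\|h\|_2$ in the fourth, by \eqref{eq:real}. In both cases, therefore, $\liminf_{n\to\infty}\|h\|_q/\|h\|_p\geq e^{-1/2}d^{-1/4}C_{p,q,d}$.
\hfill$\square$

\begin{remark}
Inequality \eqref{eq:slope} does not use $p\geq1$, so the first two cases of Theorem \ref{thm:main} hold for all $0<p\leq q$ satisfying their conditions.
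\end{remark}

\end{document}
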